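\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Simple proofs for Winkler's hat game on graphs with small cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In Winkler's hat game on a graph, each vertex wears a hat in one of $q$ colours and must guess that colour from the hats of its neighbours. The players win if somebody is right. Gadouleau and Georgiou showed that, for every $\epsilon>0$, they can force a win on a graph with linearly many vertices and clique number at most $\epsilon q$. We give a simpler proof, in which the players only compare digits of sums. The finitely many values of $q$ that this misses are covered by the same authors' theorem on complete bipartite graphs, which we prove by a short diagonal argument. We also give short proofs of their results on sublinear clique number and on cycles.
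\end{abstract}

\section{Introduction} \label{sec:introduction}

Hat games ask how well a team can coordinate its guesses when no member has any information about their own hat. The version studied here goes back to Winkler \cite{Win02} and was extended to graphs by Butler et al.\ \cite{BHKL08}. Each vertex of an undirected graph $G$ receives a hat whose colour lies in $[q]=\{0,\dots,q-1\}$, where $q\ge2$. It then guesses this colour by a rule, fixed in advance, that reads only the hats of its neighbours. The graph is \emph{$q$-solvable} if the rules can be chosen so that every assignment of hats produces a correct guess. A $q'$-solvable graph is $q$-solvable for all $q\le q'$, since guesses outside $[q]$ can be changed to $0$.

The basic example of a $q$-solvable graph is $K_q$, and Butler et al.\ asked for $K_q$-free examples of polynomial size. The main theorem of Gadouleau and Georgiou \cite{GG15} provides examples of linear size with clique number at most $\epsilon q$. They also reach clique number $o(q)$ with polynomial size. Their proof has two steps: a reverse induction shows that $K_{p-1,(p-1)^{p-1}}$ is $p$-solvable, and a blow-up lemma shows that replacing every vertex by $K_r$ multiplies the number of colours by $r$. Other bipartite graphs can serve in the first step. Those of \cite{BHKL08} are easier to analyse but doubly exponential in size, while those of Alon et al.\ \cite{ABST20} have polynomial size and rely on the probabilistic method.

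In this paper we start from a star instead. A star is not even $3$-solvable \cite{BHKL08}, so the blow-up lemma gains nothing from it. However, once its vertices are replaced by cliques, there is a winning strategy which says no more than this: two strings of digits either agree somewhere or differ everywhere. This proves the main theorem for all but finitely many $q$, with no auxiliary solvable graph, no induction and no random choice. The smallest values of $q$ are different in kind, because for $\epsilon=2/q$ the theorem asks for a triangle-free graph. For these we reprove the bipartite theorem of \cite{GG15}, with the same part sizes, replacing the induction by one diagonal argument.

The star strategy is built from known ideas. Representing a clique by the sum of its hats is the classical solution for $K_q$ \cite{Win02}, and it also underlies the blow-up lemma of \cite{GG15}. Bla\v{z}ej, Dvo\v{r}\'ak and Opler \cite{BDO23} showed that if several guesses are allowed, then graphs of large maximum degree, stars included, can win while each vertex guesses only a small fraction of the colours. He, Ido and Przybocki \cite{HIP22} give each blade of a windmill graph one digit of the central hat. What we add is the observation that these ideas combine into a direct proof of the main theorem.

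Section~\ref{sec:constructions} proves Theorems 1--3 of \cite{GG15}, with the numbering of its arXiv version and without using any outside result on the game. The main theorem is Theorem~\ref{th:epsilon}. Section~\ref{sec:cycles} is independent, and treats the other question of Butler et al.\ answered in \cite{GG15}, which concerns edge-critical graphs.

\section{Constructions with small cliques} \label{sec:constructions}

We begin with the bipartite graph. The guessing rule for its right part is that of \cite{GG15}, and diagonal words are a familiar tool for the left part (see \cite{ABST20}). The simplification comes from choosing the rows of the diagonal one after another.

\begin{theorem}[See \cite{GG15}] \label{th:bipartite}
For every $q\ge2$, the graph $K_{q-1,(q-1)^{q-1}}$ is $q$-solvable.
\end{theorem}

\begin{proof}
Let $m=q-1$. Index the left vertices by $i\in[m]$ and the right vertices by the words $z=(z_0,\dots,z_{m-1})\in[m]^m$. On seeing the left hats $x=(x_0,\dots,x_{m-1})$, vertex $z$ guesses the least $i$ with $x_i=z_i$, or $m$ if there is no such $i$.

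The left vertices see all the right hats, so they know the set $S$ of words $x\in[q]^m$ that would make every right vertex wrong. If some word in $[q]^m$ agrees somewhere with each member of $S$, they guess the letters of the lexicographically first such word, and the team wins.

Suppose there is no such word. Then we can choose $x^0,\dots,x^m\in S$ in turn so that $x^j$ differs in every position from
\[
(x^0_0,\dots,x^{j-1}_{j-1},m,\dots,m)\in[q]^m.
\]
The diagonal $z=(x^0_0,\dots,x^{m-1}_{m-1})$ avoids the letter $m$, so it is a right vertex. The word $x^j$ differs from $z$ in all positions before $j$, and agrees with it in position $j$ if $j<m$. Hence $z$ guesses $j$ on seeing $x^j$, for every $j\in[q]$. Taking $j$ to be the colour of the hat of $z$ contradicts $x^j\in S$.
\end{proof}

The \emph{sum} of a clique is the sum of its hats modulo $q$, regarded as an element of $[q]$. The next lemma is the classical strategy for $K_q$, played by a smaller clique (compare \cite{HIP22}).

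\begin{lemma} \label{lem:bet}
Let $C$ be a clique on $r$ vertices, and let $T\subseteq[q]$ be a set of size at most $r$ that depends only on hats seen by all vertices of $C$. Then $C$ can guess so that one of its vertices is right whenever its sum lies in $T$.
\end{lemma}

\begin{proof}
For $1\le j\le|T|$, the $j$th vertex of $C$ guesses the colour that would make the sum equal to the $j$th smallest element of $T$. Any other vertices guess $0$.
\end{proof}

We then say that $C$ \emph{bets on} $T$. Let $G(k,r)$ consist of disjoint cliques $C_0,C_1,\dots,C_k$ of size $r$, together with all edges between the \emph{centre} $C_0$ and the other cliques. For $k\ge1$, it has $(k+1)r$ vertices and clique number $2r$.

We now prove the main theorem. The condition $q\ge2/\epsilon$ is left implicit in \cite{GG15}. It cannot be dropped, since a solvable graph must have an edge.

\begin{theorem}[See \cite{GG15}] \label{th:epsilon}
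For every $\epsilon>0$ there is a constant $n_\epsilon$ such that, for all $q\ge2/\epsilon$, some $q$-solvable graph has at most $n_\epsilon q$ vertices and clique number at most $\epsilon q$.
\end{theorem}

\begin{proof}
Fix integers $p\ge\max\{2,4/\epsilon\}$ and $k\ge1$ with $(1-1/p)^k\le1/p$. First let $q$ be a multiple of $p^k$, and write the elements of $[q]$ in base $p$, numbering digits from the right. Each string in $[p]^k$ then occurs equally often as digits $1,\dots,k$. We play on $G(k,q/p)$, and write $s_i$ for the sum of $C_i$.
\begin{itemize}
\item For $i=1,\dots,k$, the clique $C_i$ bets on the $q/p$ numbers whose $i$th digit equals that of $s_0$.
\item The centre bets on the $q(1-1/p)^k\le q/p$ numbers whose $i$th digit differs from that of $s_i$ for every $i=1,\dots,k$.
\end{itemize}
If $C_1,\dots,C_k$ all lose their bets, then the centre wins its bet. Thus $G(k,q/p)$ is $q$-solvable.

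Any $q\ge p^k$ can be rounded up to a multiple $q'<2q$ of $p^k$. The graph $G(k,q'/p)$ is then $q$-solvable, has fewer than $2(k+1)q/p$ vertices, and has clique number less than $4q/p\le\epsilon q$. For the finitely many $q<p^k$, take the graph of Theorem~\ref{th:bipartite}, whose clique number is $2\le\epsilon q$, and enlarge $n_\epsilon$ accordingly.
\end{proof}

We may take $k=\lceil p\ln p\rceil$, and then $(2\ln p+2)q$ vertices suffice for $q\ge p^k$. So for large $q$ the constant is $O(\log(1/\epsilon))$ as $\epsilon\to0$, whereas the one in \cite{GG15} is superexponential in $1/\epsilon$.

To make the clique number as small as in \cite[Theorem 3]{GG15}, we need to use fewer digits. We do so by letting several cliques share each digit.

\begin{theorem} \label{th:sublinear}
Let $q\ge4$ and $k=\lfloor\sqrt{\log_4q}\rfloor$. Some $q$-solvable graph has fewer than $2(k+1)q$ vertices and clique number less than $4q/2^k$. In particular, for fixed $m>0$ and large enough $q$, this graph has at most $q^{2m+1}$ vertices and is $K_\omega$-free for every $\omega\ge\frac qm\frac{\log\log q}{\log q}$.
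\end{theorem}

\begin{proof}
Let $p=2^k$. Since $p^{2k}=4^{k^2}\le q$, we can round $q$ up to a multiple $q'<2q$ of $p^{2k}$. It suffices to show that $G(kp,q'/p)$ is $q'$-solvable. Identify the digits in base $p^2$ with the points of the plane $\mathbb F_p^2$. Label the cliques other than the centre as $C_{i,\lambda}$, where $1\le i\le k$ and $\lambda\in\mathbb F_p$, and call their sums $s_{i,\lambda}$. The sum of the centre is again $s_0$.
\begin{itemize}
\item The clique $C_{i,\lambda}$ bets on the $q'/p$ numbers whose $i$th digit lies on the line of slope $\lambda$ through the $i$th digit of $s_0$.
\item The centre bets on the numbers whose $i$th digit lies off the line of slope $\lambda$ through the $i$th digit of $s_{i,\lambda}$, for all $i$ and $\lambda$.
\end{itemize}
Any $p$ lines of distinct slopes cover at least $p+(p-1)+\dots+1>p^2/2$ points. Hence the centre bets on at most $q'/2^k=q'/p$ numbers, as Lemma~\ref{lem:bet} requires. As before, it wins whenever all the other cliques lose. The last assertion holds because $2^k/\log q\to\infty$ and $2(k+1)=q^{o(1)}$.
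\end{proof}

\section{Cycles} \label{sec:cycles}

Gadouleau and Georgiou gave a three-colour strategy for even cycles that never fails when the length is a multiple of six, and otherwise fails on just three assignments. Szczechla \cite{Szc17} then proved that a cycle is $3$-solvable exactly when its length is four or a multiple of three. He sorts the pairs of colours on each edge into three classes, and shows that if everybody is wrong then the same class occurs all the way round. The proof below expresses this idea through an ordering of the classes, which removes the case analysis.

\begin{theorem}[See \cite{GG15,Szc17}] \label{th:cycle}
With three colours, the cycle of length $n\ge3$ has a strategy that never fails if $3\mid n$, and fails on exactly three assignments otherwise.
\end{theorem}

\begin{proof}
Let the hats be $x_1,\dots,x_n$, with indices modulo $n$. Fix integers $c_1,\dots,c_n$ with sum $c$, and give the edge $\{i,i+1\}$ the label
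\[
d_i=(x_i-x_{i+1}+c_i)\bmod 3\ \in\{0,1,2\}.
\]
Vertex $i$ knows $d_{i-1}+d_i$ modulo $3$, since $x_i$ cancels. The increasing pairs $(0,1)$, $(0,2)$, $(1,2)$ have distinct sums modulo $3$, so exactly one value of $x_i$ makes $d_{i-1}<d_i$. Let vertex $i$ guess that value.

Everybody is wrong if and only if $d_1\ge d_2\ge\dots\ge d_n\ge d_1$, that is, if and only if all labels have a common value $d$. The labellings that occur are those with sum $c$ modulo $3$, and each comes from three assignments, one for each value of $x_1$. So there are three failures for each solution $d\in[3]$ of $nd\equiv c\pmod 3$. If $3\nmid n$ there is exactly one solution. If $3\mid n$ there is none, provided we choose $c\not\equiv0\pmod3$.
\end{proof}

For even $n$, the strategy of \cite{GG15} is the case where $c_i=-1$ for even $i<n$ and $c_i=0$ otherwise.

A $q$-solvable graph is \emph{edge-critical} for $q$ colours if deleting any edge destroys its $q$-solvability. Deleting an edge from a cycle leaves a tree, and no tree is $3$-solvable \cite{BHKL08}. This gives an infinite family for $q=3$, as asked for by Butler et al.

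\begin{corollary}
Every cycle whose length is a multiple of three is edge-critical for three colours.
\end{corollary}

\end{document}
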